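# Inclusive particle production at HERA: Azimuthal dependence of the direct and resolved quasi-real photon contributions at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the next-to-leading-order cross section for single-particle photoproduction in $ep$ collisions to its full dependence on the angle $\varphi$ between the hadron and electron planes. The additional term, proportional to $\cos2\varphi$, is derived in closed form for all parton channels, at $\mathcal O(\alpha\alpha_s^2)$ for direct and at $\mathcal O(\alpha_s^3)$ for resolved photons. It is finite without subtractions, and at next-to-leading order it does not depend on the parton densities of the photon. Its high-energy limit reproduces the small-$x$ behaviour of the known two-loop evolution kernels for linear polarization.

## 1 Introduction

Hadrons of large transverse momentum $p_T$ are produced in low-$Q^2$ $ep$ scattering either by the photon itself or by its partons. Borzumati, Kniehl and Kramer [1] calculated the second, resolved, contribution in next-to-leading order (NLO), using the $\mathcal O(\alpha_s^3)$ parton cross sections of [2]. The direct contribution is also known in NLO [3], and so are the results for longitudinally polarized beams [4]. Threshold logarithms have been resummed [5]. The unpolarized parton-parton processes have recently been computed at next-to-next-to-leading order [6].

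All these results refer to a photon or gluon density matrix that is diagonal in helicity. They give the $ep$ cross section only after averaging over the angle $\varphi$ between the hadron plane and the electron plane. However, a photon carrying a fraction $x$ of the electron energy is linearly polarized in the electron plane, to about 80% at $x=1/2$ [7]. The cross section therefore contains a $\cos2\varphi$ term that is suppressed neither by $Q^2$ nor by a power of $1/p_T$. For massless quarks this term vanishes in the Born approximation and first appears in NLO.

Loop-induced linear-polarization effects were discussed long ago [8]. We have not been able to compare with the formulae of those papers, and we claim no priority for the virtual terms below, which follow from published amplitudes [9,10]. The density of linearly polarized gluons was introduced in [11] and its two-loop evolution was obtained in [12]. Its order in the coupling for a photon target was pointed out in [13]. An inclusive prediction needs in addition the $2\to3$ processes, integrated over two unobserved partons. These are of the same order as the virtual terms, and to our knowledge the complete cross sections have not been given before.

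In this paper we derive them for every direct and resolved channel, with exact kinematics and colour. Together with [1–3] they give the NLO cross section at every $\varphi$. The $\varphi$ average is unchanged.

Section 2 contains the factorization formula and the matrix elements. In Sect. 3 we integrate over phase space, list and test the parton cross sections, and pass to hadrons. Section 4 gives our conclusions.

## 2 Theoretical ingredients and matrix elements

We take $N$ colours and $N_F$ massless flavours, and write $N_A=N^2-1$, $C_F=N_A/2N$, $\Sigma_e=\sum_qe_q^2$ and $\bar x=1-x$. The beams are unpolarized, and $p_T$ and $\varphi$ refer to the $\gamma p$ axis. Up to terms that vanish with $Q$, one has [7]

$$
E_h\frac{d\sigma(ep\to ehX)}{d^3p_h\,dx\,dQ^2}=\frac{\alpha}{2\pi Q^2}\left[(x+f)\,E_h\frac{d^3\sigma}{d^3p_h}+f\cos2\varphi\;E_h\frac{d^3\Delta\sigma}{d^3p_h}\right],\qquad
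f=\frac{2\bar x}{x}-\frac{2m_e^2x}{Q^2}.\tag{2.1}
$$

Here $\sigma$ is the unpolarized $\gamma p$ cross section. The quantity $\Delta\sigma=(\sigma_\parallel-\sigma_\perp)/2$ refers to photons polarized in, and normal to, the hadron plane.

We use collinear factorization, as in [1]. Since $\Delta\sigma$ changes the photon helicity by two units, angular momentum conservation allows only a photon or a gluon to carry it into the hard process:

$$
E_h\frac{d^3\Delta\sigma}{d^3p_h}=\sum_{a=\gamma,g}\sum_{b,c}\int dx_\gamma\,dx_p\frac{dx_h}{x_h^2}\,\Delta F_a^\gamma(x_\gamma)\,F_b^p(x_p)\,D_c^h(x_h)\;k_3^0\frac{d^3\Delta\sigma_{ab\to c}}{d^3k_3}.\tag{2.2}
$$

The functions $F_b^p$ and $D_c^h$ are the usual proton densities and fragmentation functions, $\Delta F_\gamma^\gamma=\delta(1-x_\gamma)$, and $\Delta F_g^\gamma$ is the density of linearly polarized gluons. The last obeys [11–13]

$$
\frac{d\Delta F^\gamma_g}{d\ln M^2}=\frac{\alpha\alpha_s}{4\pi^2}\,k+\frac{\alpha_s}{2\pi}P\otimes\Delta F^\gamma_g,\qquad
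k=-N_A\Sigma_e\frac{1-x^3}{3x},\qquad P=\frac{2Nx}{(1-x)_+}+\frac{\beta_0}2\delta(1-x),\tag{2.3}
$$

with $\beta_0=(11N-2N_F)/3$.

For $a(k_1)+b(k_2)\to c(k_3)+X$ we put $s=(k_1+k_2)^2$, $t=(k_1-k_3)^2=-s\bar v$ and $u=(k_2-k_3)^2=-svw$. We shall show that

$$
\pi sv\,k_3^0\frac{d^3\Delta\sigma_{ab\to c}}{d^3k_3}=\frac{d^2\Delta\sigma_{ab\to c}}{dv\,dw}
=\frac{\alpha_a\alpha_s^2}{2s}\left[V_{ab\to c}(v)\,\delta(1-w)+\frac{wv^2}{\bar v}R_{ab\to c}(v,w)\right],\tag{2.4}
$$

where $\alpha_\gamma=\alpha$ and $\alpha_g=\alpha_s$. The functions $V$ and $R$ are given in (3.2), (3.9) and (3.10).

Let the $x$ axis lie in the hadron plane, and let $\mathcal M_\pm$ be the amplitudes for the polarization vectors $e_\pm=(e_x\pm ie_y)/\sqrt2$ of particle $a$. Then $\Delta|\mathcal M|^2=\mathrm{Re}\,\mathcal M_+\mathcal M_-^*$. A four-particle tree amplitude vanishes unless the outgoing helicities add up to zero. Hence $\Delta|\mathcal M|^2=0$ at the Born level, with any colour operator inserted. This also holds in $4-2\epsilon$ dimensions, because the extra gluon polarizations act as massless scalars and obey the same selection rule.

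The universal infrared limits [14] then have three consequences.

1. A one-loop amplitude that interferes with a nonzero tree has a vanishing tree of its own. It is therefore finite.
2. The eikonal singularity of the $2\to3$ terms multiplies colour-correlated Born terms and is absent.
3. In a collinear limit with relative transverse momentum $\kappa$, the leading term has the form $\kappa^r\kappa^sH_{rs}/\kappa^4$. Its average over the direction of $\kappa$ is a splitting function times a Born-level $\Delta|\mathcal M|^2$, and so vanishes for every $\epsilon$.

The contribution of a small circular cone around a collinear direction thus tends to zero with its opening angle. Outside these cones we may put $\epsilon=0$. The real emission is accordingly a four-dimensional principal-value integral, and the mass-factorization counterterms vanish.

We now construct its integrand. Treat the partons $2,3,4,5$ as outgoing and define

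$$
\zeta_i=\frac{k_i^x+ik_i^y}{2k_1\cdot k_i},\qquad \zeta_{ij}=\zeta_i-\zeta_j .
$$

With a suitable orientation of the $y$ axis, $\zeta_{ij}$ equals $\langle ij\rangle/(\langle i1\rangle\langle1j\rangle)$ up to a common phase. Both $\mathcal M_+$ and $\mathcal M_-$ are nonzero only if exactly two of the four partons have negative helicity. In that case $\mathcal M_+$ and $\mathcal M_-^*$ are both maximally helicity violating amplitudes in which particle 1 has positive helicity.

In such amplitudes, with any quark content, a positive-helicity gluon or photon factorizes exactly [15]. Up to a common sign,

$$
\mathcal M_+=\sqrt2\,g_a\sum_i\zeta_i\,\mathbf T_i\,\mathcal M_4 .
$$

Here $g_a^2=4\pi\alpha_a$, $\mathbf T_i$ is the colour or electric charge, and $\mathcal M_4$ is the Parke–Taylor expression for the other four partons. The same formula holds for $\mathcal M_-^*$, with the four helicities reversed.

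The product of the two Parke–Taylor factors is a rational function of the brackets $\langle ij\rangle$, of degree zero in every spinor. It therefore depends only on the ratios of

$$
S=\zeta_{ij}\zeta_{kl},\qquad T=\zeta_{ik}\zeta_{lj},\qquad U=\zeta_{il}\zeta_{jk},\qquad S+T+U=0,
$$

where $(i,j,k,l)$ is an ordering of $(2,3,4,5)$. When the four momenta add up to zero, $S:T:U=s_{ij}:s_{ik}:s_{il}$ and the product is the colour-correlated Born term $B_{mn}=\langle\mathcal M_4|\mathbf T_m\cdot\mathbf T_n|\mathcal M_4\rangle$. A rational function of one variable is fixed by its values on an interval, so this identification holds everywhere. Summing over colours and helicities and using $\sum_i\mathbf T_i=0$, we obtain the exact result

$$
\sum\Delta|\mathcal M|^2_{2\to3}=\pm2g_a^2g^4\,\mathrm{Re}\,K,\qquad K=-\sum_{m<n}\zeta_{mn}^2\,B_{mn}(S,T,U).\tag{2.5}
$$

The lower sign is the crossing sign for an incoming quark or antiquark.

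Put $h=(T^2+U^2)/S^2$. The summed Born terms are

$$
\begin{aligned}
B_1&=4N_A\left[C_F\left(\frac TU+\frac UT\right)-Nh\right],& B_2&=2N_Ah,\\
B_3&=-\frac{4N_A}{N}\frac{T^2}{SU},& B_4&=16N_AN^2\left(3-\frac{TU}{S^2}-\frac{SU}{T^2}-\frac{ST}{U^2}\right).
\end{aligned}\tag{2.6}
$$

In this order they belong to $(i,j,k,l)=(q,\bar q,g,g)$, to $(q,\bar q,q',\bar q')$, to the interference term in $(q,\bar q,q,\bar q)$, and to four gluons. For a photon, (2.5) becomes

$$
K_r=\Big(\sum_me_m\zeta_m\Big)^2B_r,\qquad r=1,2,3,\tag{2.7}
$$

with the outgoing charges $e_m$.

For a gluon, $K$ is the soft-radiation pattern of the Born process [16] with each eikonal factor replaced by $\zeta_{mn}^2$. In terms of $X=\zeta_{ij}^2+\zeta_{kl}^2$, $Y=\zeta_{ik}^2+\zeta_{jl}^2$ and $Z=\zeta_{il}^2+\zeta_{jk}^2$,

$$
\begin{aligned}
K_1={}&N_AN^2\left[\Big(\frac UT-\frac{2U^2}{S^2}\Big)(Y+\zeta_{kl}^2)+\Big(\frac TU-\frac{2T^2}{S^2}\Big)(Z+\zeta_{kl}^2)\right]\\
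&+N_A\left[\Big(\frac TU+\frac UT\Big)\Big(\frac{\zeta_{ij}^2}{N^2}-Y-Z\Big)+2h\,\zeta_{ij}^2\right],\\
K_2={}&\frac{B_2}{2N}\left[(N^2-2)Z+2Y-X\right],\qquad K_3=\frac{B_3}{2N}\left[(N^2+1)Y-X-Z\right],\\
K_4={}&4N_AN^3\left[(X+Y)\Big(1+\frac{U^2}{S^2}+\frac{U^2}{T^2}\Big)+\text{cyclic}\right].
\end{aligned}\tag{2.8}
$$

In the last line $(S,T,U)$ and $(X,Y,Z)$ are permuted together.

Finally we need the virtual terms. For the rest of this section the legs are numbered $1,\dots,4$, with $S=s_{12}$, $T=s_{23}$, $U=s_{13}$, and the polarized boson is leg $n$. Let $c_0=(N-N_F)/3$ and $c_1=(N+1/N)/2$. With $\mathrm{Tr}\,T^aT^b=\delta^{ab}$ and a factor $g^2/16\pi^2$ removed, the colour-ordered one-loop amplitudes are [9,10]

$$
\begin{aligned}
A(1^-,2^+,3^+,4^+)&=ic_0\frac{\langle24\rangle[24]^3}{[12]\langle23\rangle\langle34\rangle[41]},\\
A(1_{\bar q}^-,2_q^+,3^+,4^+)&=-i\frac{\langle12\rangle[24]}{\langle23\rangle\langle34\rangle}\Big(c_1+c_0\frac TS\Big),\qquad
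A^L(1_{\bar q}^-,3^+,2_q^+,4^+)=-\frac i2\frac{\langle12\rangle[34]}{\langle32\rangle\langle24\rangle}.
\end{aligned}\tag{2.9}
$$

The $\delta^{a_3a_4}$ term of the quark amplitude is zero. The double traces of the gluon amplitude drop out of the colour sum by $U(1)$ decoupling. If leg 3 is a photon, the amplitude is $-NA^L$ plus the $1/N$ part of the quark amplitude summed over both orders of 3 and 4.

The trees with leg $n$ reversed are $i\langle1n\rangle^4$ for gluons and $i\langle1n\rangle^3\langle2n\rangle$ for quarks, each divided by the cyclic product of brackets. Our vectors $e_\pm$ have equal products with all momenta in the scattering plane. This fixes the relative phase: the tree must be multiplied by the ratio of the two soft factors, $-\langle ij\rangle[in][nj]/([ij]\langle in\rangle\langle nj\rangle)$.

For four gluons the ratio of loop to tree is then $-c_0s_{13}^2/s_{1n}^2$, and each of the six orderings has colour weight $N^2N_A$. For quarks, with $n=3$ and a common factor of squared modulus $U/(S^2T)$ removed, we find:

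| | tree | loop |
|---|---|---|
| ordering $(3,4)$ | $U$ | $c_1S+c_0T$ |
| ordering $(4,3)$ | $T$ | $-c_1ST/U-c_0T$ |
| photon | $-S$ | $S\,[NS+(U-T)/N]/(2U)$ |

The colour matrix of the two orderings has diagonal entries $N_A^2/N$ and off-diagonal entries $-N_A/N$. The photon weight is $2N_Ae_q^2$. The other quark helicity adds the terms with $T\leftrightarrow U$, and parity gives a factor 2. Thus $\sum\Delta|\mathcal M|^2_{2\to2}=\pm g_a^2g^4W/16\pi^2$, where

$$
\begin{aligned}
W_{q\bar q\gamma g}&=2N_Ae_q^2\,\frac{NS^2-(T-U)^2/N}{TU},\qquad W_{gggg}=-c_0B_4,\\
W_{q\bar qgg}&=\frac{2N_A}N(T-U)^2\left[\frac{N^2c_0}{S^2}-\frac{N_Ac_1}{TU}\right].
\end{aligned}\tag{2.10}
$$

## 3 Analytic results

### 3.1 Single-parton inclusive cross sections

We average over the colour of $a$ and over the spin and colour of $b$. The numbers of states are

$$
n_{\gamma q}=2N,\qquad n_{\gamma g}=2N_A,\qquad n_{gq}=2NN_A,\qquad n_{gg}=2N_A^2 .\tag{3.1}
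$$

From $d\sigma/dv=\overline{|\mathcal M|^2}/16\pi s$ we have $V=\pm W/(2n_{ab})$. Explicitly,

$$
\begin{aligned}
V_{\gamma g\to q}&=e_q^2\,\frac{N^2-(1-2v)^2}{2Nv\bar v},&
V_{\gamma q\to q}&=e_q^2C_F\,\frac{N^2v^2-(2-v)^2}{N\bar v},\\
V_{gg\to q}&=(1-2v)^2\left[\frac{Nc_0}{2N_A}-\frac{c_1}{2Nv\bar v}\right],&
V_{gq\to q}&=-(2-v)^2\left[\frac{c_0}{2v^2}+\frac{N_Ac_1}{2N^2\bar v}\right],\\
V_{gg\to g}&=-\frac{4N^2c_0}{N_A}\frac{(1-v\bar v)^3}{v^2\bar v^2},&
V_{aq\to g}(v)&=V_{aq\to q}(\bar v).
\end{aligned}\tag{3.2}
$$

The channels $aq\to\bar q,q',\bar q'$ have no virtual term.

We turn to the real emission. The unobserved pair has squared mass $sv\bar w$, and we put $z=k_1\cdot k_4/k_1\cdot(k_4+k_5)$. Shift all $\zeta_i$ by the value belonging to $k_4+k_5$, and write the result as $\sqrt{\bar w/sv}\;y_i$. Then

$$
y_2=\sqrt{\frac{w\bar v}{\bar w}},\qquad y_3=\frac{y_2}{\bar v},\qquad y_4=\bar z\eta,\qquad y_5=-z\eta,\qquad |\eta|^2=\frac1{z\bar z}.\tag{3.3}
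$$

The two-body phase space is $1/8\pi$ times the uniform average $\langle\cdots\rangle$ over $z\in[0,1]$ and over the phase of $\eta$. Hence $k_3^0\,d^3\sigma/d^3k_3=\langle\overline{|\mathcal M|^2}\rangle/256\pi^4s$.

Put $\ell=y_3-y_2$, so that $\bar w\ell^2=wv^2/\bar v$, and define $\{F\}=\langle F\rangle/\ell^2$. Since $K$ is homogeneous of degree two, (2.5) gives the form (2.4) with

$$
R_{ab\to c}=\pm\frac1{n_{ab}}\Big\{\sum K(y)\Big\}.\tag{3.4}
$$

The sum runs over the unobserved partons. With symmetry factors included and $(i,j,k,l)$ as argument, it is:

| $b\to c$ | $\sum K$ |
|---|---|
| $q\to q'$ | $K_2(4235)$ |
| $q\to\bar q'$ | $K_2(4253)$ |
| $q\to\bar q$ | $K_2(4253)+\frac12K_3(4253)$ |
| $q\to q$ | $K_2(4235)+K_3(3254)+\sum_{\rm fl}K_2(3245)+\frac12K_1(3245)$ |
| $q\to g$ | $K_1(4235)$ |
| $g\to q$ | $K_1(3524)$ |
| $g\to g$ | $\sum_{\rm fl}K_1(4523)+\frac12K_4$ |

Here $\sum_{\rm fl}$ runs over all $N_F$ flavours of the unobserved pair, and $K_4$ is absent for a photon.

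For the three pairings of the partons we write

$$
\sigma_1=y_{23}y_{45},\quad\sigma_2=y_{24}y_{53},\quad\sigma_3=y_{25}y_{34},\qquad
X_1=y_{23}^2+y_{45}^2,\quad X_2=y_{24}^2+y_{35}^2,\quad X_3=y_{25}^2+y_{34}^2 .
$$

They satisfy $X_3-X_2=2\sigma_1$ and its cyclic permutations. The average is symmetric under $4\leftrightarrow5$, which exchanges $\sigma_1/\sigma_2$ and $\sigma_1/\sigma_3$. Moreover $T^2/SU=2+S/U+U/S$. Every kernel therefore reduces to terms $F\,y_{ij}^2$ with $F\in\{1,\xi,\xi^2,\chi,\chi^2\}$, where

$$
\xi=\frac{\sigma_2-\sigma_3}{\sigma_1}=\frac1\ell\left[\frac{2y_2y_3}\eta+(y_2+y_3)(z-\bar z)-2z\bar z\eta\right],\qquad
\chi=\frac{\sigma_1}{\sigma_2}=\frac{\ell\eta}{y_{24}y_{35}} .
$$

For $F=1,\xi,\xi^2$ the phase average selects the $\eta^0$ term of a Laurent polynomial, and the $z$ integral is elementary.

For $\chi$ and $\chi^2$ we use residues, as is familiar from two-particle unitarity cuts [17]. Allow $y_2$ and $y_3$ to be complex. We claim that

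$$
\Big\langle\frac\eta{y_{24}}\Big\rangle=-\ln\Big(1+\frac1{|y_2|^2}\Big),\qquad
\Big\langle\frac{\eta^2}{y_{24}}\Big\rangle=-\frac1{y_2^*},\qquad
\Big\langle\frac{\eta^2}{y_{24}y_{35}}\Big\rangle=-\ln\Big|1+\frac1{y_2^*y_3}\Big|^2 .\tag{3.5}
$$

The phase average of a function is the sum of the residues of that function divided by $\eta$ inside the circle $|\eta|^2=1/z\bar z$. The pole $\eta=y_2/\bar z$ lies inside for $z<1/(1+|y_2|^2)$. The three residues there are

$$
-\frac1{\bar z},\qquad-\frac{y_2}{\bar z^2},\qquad-\frac{y_2}{\bar z(\bar zy_3+zy_2)} .
$$

Integrating over that range of $z$ gives the first two formulae and $-\ln(1+1/y_2^*y_3)$. The pole at $y_{35}=0$ supplies the complex conjugate of the last term, which proves (3.5).

The poles in (3.5) at $y_{24}=0$ and $y_{35}=0$ are integrable. Taking the phase average first implements the cone prescription around $k_1$, that is, at $z\to0,1$. Double poles follow by holomorphic differentiation, since $-\partial_{y_2}(1/y_{24})$, as a distribution, is the circular principal value of $1/y_{24}^2$. The $y_i$ are conformal coordinates on the sphere of directions, so this is again the cone prescription. At real $y_2,y_3$ we get

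$$
\Big\langle\frac{\eta^2}{y_{24}^2}\Big\rangle=\Big\langle\frac{\eta^2}{y_{24}^2y_{35}^2}\Big\rangle=0,\qquad
\Big\langle\frac{\eta^2}{y_{24}^2y_{35}}\Big\rangle=-\frac1{y_2(1+y_2y_3)}=-\frac{\bar w}{y_2}.\tag{3.6}
$$

The mirror formulae follow from $y_2\leftrightarrow y_3$, $y_{24}\leftrightarrow y_{35}$, $\eta\to-\eta$.

All remaining averages reduce to (3.5) and (3.6) by means of

$$
y_{35}-y_{24}=\ell+\eta,\qquad y_{25}=y_{35}-\ell,\qquad y_{34}=y_{24}+\ell,\qquad
\frac{\chi\eta}\ell=\frac\eta{y_{24}}-\frac\eta{y_{35}}-\chi .\tag{3.7}
$$

The average of the last identity gives $\langle\chi\rangle$. Multiplied by $\eta$ it gives $\langle\chi y_{45}^2\rangle$, and its square gives $\langle\chi^2y_{45}^2\rangle$.

To list the results we define

$$
\begin{gathered}
m_2=\frac{\bar v}v,\qquad m_3=\frac1v,\qquad\lambda=\frac{\bar v}{v^2},\qquad\rho=\frac{\bar w}w,\qquad\tau=\frac{\bar w}\lambda,\\
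L_0=-\ln w,\qquad L_2=\ln\frac{1-vw}{\bar vw},\qquad L_3=\ln\frac{\bar v+vw}w,\qquad L=L_2+L_3-2L_0,\qquad\Lambda=\rho+L .
\end{gathered}
$$

Each entry below is $\{\text{row}\times\text{column}\}$.

| | $1$ | $\xi$ | $\xi^2$ | $\chi$ | $\chi^2$ |
|---|---|---|---|---|---|
| $y_{23}^2$ | $1$ | $0$ | $\frac13$ | $-L$ | $0$ |
| $y_{45}^2$ | $0$ | $0$ | $4\lambda^2$ | $2L_0-\rho$ | $2\tau+4L_0$ |
| $y_{24}^2$ | $m_2^2$ | $-2\lambda m_2$ | $\frac13[m_2^2(1+4\lambda)+8\lambda^2]$ | $\rho m_2-L_3$ | $0$ |
| $y_{25}^2$ | $m_2^2$ | $2\lambda m_2$ | $\frac13[m_2^2(1+4\lambda)+8\lambda^2]$ | $-\rho m_3+L_2-L$ | $2\bar w/m_2$ |
| $y_{34}^2$ | $m_3^2$ | $-2\lambda m_3$ | $\frac13[m_3^2(1+4\lambda)+8\lambda^2]$ | $\rho m_2+L_3-L$ | $-2\bar w/m_3$ |
| $y_{35}^2$ | $m_3^2$ | $2\lambda m_3$ | $\frac13[m_3^2(1+4\lambda)+8\lambda^2]$ | $-\rho m_3-L_2$ | $0$ |
| $X_1$ | $1$ | $0$ | $\frac13+4\lambda^2$ | $2L_0-\Lambda$ | $2\tau+4L_0$ |
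| $X_2$ | $1+2\lambda$ | $2\lambda$ | $\frac13+2\lambda+8\lambda^2$ | $-2L_0-\Lambda$ | $0$ |
| $X_3$ | $1+2\lambda$ | $-2\lambda$ | $\frac13+2\lambda+8\lambda^2$ | $2L_0-\Lambda$ | $2\tau$ |

The phase of $\eta$ is also the azimuth of partons 4 and 5 about their common direction, so the last cone prescription has been applied as well. Every entry is bounded as $w\to1$. The real emission therefore produces neither plus distributions nor a further $\delta(1-w)$ term.

If the pair $(ij)$ is $(23)$ or $(45)$, then $h=(1+\xi^2)/2$, and $T/U+U/T$ may be replaced by $-2(1+\chi)$. If it is $(24)$ or $(35)$, then $h=h_2=1+2\chi+2\chi^2$ and $T/U+U/T=g_2=\sigma_1/\sigma_3-(1+\xi)/2$. In the second case the following combinations recur:

$$
\begin{aligned}
G_2&=\{h_2y_{24}^2\}=m_2^2+2\rho m_2-2L_3,&H_2&=\{g_2y_{24}^2\}=\lambda m_2-\tfrac12m_2^2-\rho m_3+L_2-L,\\
G_3&=\{h_2y_{35}^2\}=m_3^2-2\rho m_3-2L_2,&H_3&=\{g_2y_{35}^2\}=-\lambda m_3-\tfrac12m_3^2+\rho m_2+L_3-L,\\
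G_0&=\{h_2\sigma_2\}=4L_0-\lambda,
\end{aligned}
$$

$$
\Omega=\Big\{\Big(\frac{2\sigma_3^2}{\sigma_2^2}-\frac{\sigma_3}{\sigma_1}\Big)X_1+\Big(\frac{2\sigma_1^2}{\sigma_2^2}-\frac{\sigma_1}{\sigma_3}\Big)X_3\Big\}=\frac52-3\Lambda+18L_0+8\tau .\tag{3.8}
$$

Inserting (2.7) into (3.4) yields the **direct** cross sections:

$$
\begin{aligned}
R_{\gamma g\to q}&=2e_q^2\,(C_FH_3-NG_3),\\
R_{\gamma g\to g}&=4\Sigma_e\left[C_F(\rho-2L_0)-N\lambda^2\right],\\
R_{\gamma q\to g}&=4C_Fe_q^2\,(NG_2-C_FH_2),\\
R_{\gamma q\to q'}&=-2C_F\left(e_q^2G_2+e_{q'}^2G_3+2e_qe_{q'}G_0\right),\\
R_{\gamma q\to\bar q'}&=-2C_F\left(e_q^2G_2+e_{q'}^2G_3-2e_qe_{q'}G_0\right),\\
R_{\gamma q\to\bar q}&=R_{\gamma q\to\bar q'}\big|_{e_{q'}=e_q}+\frac{4C_F}Ne_q^2\,(\Lambda+2L_0),\\
R_{\gamma q\to q}&=R_{\gamma q\to q'}\big|_{e_{q'}=e_q}-4C_F\Sigma_e\lambda^2
+4C_Fe_q^2\left[C_F(1-L)+c_0+\frac1N\Big(\frac32+2\lambda-\Lambda-2L_0\Big)\right].
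\end{aligned}\tag{3.9}
$$

Inserting (2.8) yields the **resolved** ones:

$$
\begin{aligned}
R_{gq\to q'}={}&-2\tau-\frac{N_A(1-2\Lambda+12L_0)+2\lambda}{2N^2},\\
R_{gq\to\bar q'}={}&R_{gq\to q'}+\frac{N^2-4}{N^2}G_0,\\
R_{gq\to\bar q}={}&R_{gq\to\bar q'}+\frac{N_A\Lambda-2(N^2+1)L_0}{N^3},\\
R_{gq\to q}={}&R_{gq\to q'}+\frac{N_A(\frac32+2\lambda-\Lambda)+2(N^2+1)L_0}{N^3}
-\frac{N_F}{N^2}\Big[\frac{N_A}3+N^2\lambda+(2N^2-1)\lambda^2\Big]\\
&+\frac N2\Big(\frac53+6\lambda+6\lambda^2-\Lambda-\rho\Big)-\frac1N\Big(\frac43+2\lambda-\Lambda\Big)+\frac{1-L}{2N^3},\\
R_{gq\to g}={}&\frac1{2N}\Big[N^2(\Omega+2G_3-H_3)-(1+2\Lambda+2G_2)-\frac{H_2}{N^2}\Big],\\
R_{gg\to q}={}&-\frac1{2N_A}\Big[N^2(\Omega+2G_2-H_2)-(1+2\Lambda+2G_3)-\frac{H_3}{N^2}\Big],\\
R_{gg\to g}={}&\frac{N^3}{N_A}\Big(\frac{34}3+16\lambda+6\lambda^2-8\Lambda+8L_0+8\tau\Big)\\
&-\frac{N_F}{N_A}\Big[N^2\Big(\frac{10}3+6\lambda+4\lambda^2-\Lambda-L-2L_0\Big)-2\big((1+\lambda)^2-\Lambda\big)-\frac{\rho-2L_0}{N^2}\Big].
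\end{aligned}\tag{3.10}
$$

The other channels follow by charge conjugation. This completes the derivation of (2.4).

### 3.2 Limiting cases

The first test connects the real and virtual terms. For $v\to0$ at fixed $u$, gluon exchange dominates, and the bracket in (2.4) for $gq\to q$ becomes

$$
\frac1{v^2}\left[-\frac23(N-N_F)\,\delta(1-w)+w\Big(3N-2N_F+\frac{N_F}{N^2}\Big)\right].
$$

For $\gamma q\to q$ it becomes $-4C_F\Sigma_ew/v^2$. We put $v=|u|/sw$ and integrate over $w$:

$$
\frac{d\Delta\sigma_{gq\to q}}{d|u|}=\frac{\alpha_s^3}{6u^2}\Big(N+\frac{N_F}{N^2}\Big),\qquad
\frac{d\Delta\sigma_{\gamma q\to q}}{d|u|}=-\frac{2C_F\Sigma_e\,\alpha\alpha_s^2}{3u^2}.\tag{3.11}
$$

The exchanged gluon can be regarded as a small-$x$ parton of particle $a$, polarized along its transverse momentum. The unpolarized cross section $2\pi\alpha_s^2/u^2$ corresponds to the kernel $(\alpha_s/2\pi)\,2N/x$. Projecting on the linear polarization of this gluon supplies the average of $\cos^22\varphi$, which is $1/2$. Thus (3.11) requires the $g\to g$ and $\gamma\to g$ kernels for linear polarization to behave as

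$$
\Big(\frac{\alpha_s}{2\pi}\Big)^2\,\frac{N^2+N_F/N}{6x}\qquad\text{and}\qquad-\frac{\alpha\alpha_s}{4\pi^2}\,\frac{N_A\Sigma_e}{3x}.
$$

The first expression agrees with Eq. (12) of [12], and the second with $k$ in (2.3). This checks the normalization and the relative sign of $V$ and $R$, as well as the absence of a further $\delta(1-w)$ term.

The second test concerns the colour and symmetry factors. In supersymmetric Yang–Mills theory, counting all particles of momentum $k_3$ commutes with the supercharges. The Ward identity that forbids a single helicity flip then requires $\sum_c\Delta\sigma_{gg\to c}=0$. That theory is reached by setting $N_F=N$ and replacing $(N^2,1,N^{-2})$ by $N^2(1,-1,1)$ in the square brackets of $R_{gg\to q}$ and $R_{gg\to g}$. We find, as required,

$$
R_{gg\to g}=-2N_FR_{gg\to q}=\frac{N^3}{N_A}\left(6+6\lambda-4\Lambda+8L_0+8\tau\right).
$$

### 3.3 Single-hadron inclusive cross sections

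The order of the resolved contribution is set by the solution of (2.3). Its Mellin moments, for $n\ge2$ and one-loop $\alpha_s$, are

$$
\Delta F_g^\gamma(n,M^2)=-\frac\alpha{2\pi}\,\frac{N_A\Sigma_e\,\big(1-r^{2\gamma_n/\beta_0}\big)}{(n-1)(n+2)\,\gamma_n}+r^{2\gamma_n/\beta_0}\,\Delta F_g^\gamma(n,M_0^2).\tag{3.12}
$$

Here $r=\alpha_s(M^2)/\alpha_s(M_0^2)$ and $\gamma_n=2N\sum_{j=1}^n1/j-\beta_0/2>0$. This density is of order $\alpha$ [13], whereas the unpolarized densities used in [1] are of order $\alpha/\alpha_s$. The complete $\cos2\varphi$ term at NLO is therefore

$$
E_h\frac{d^3\Delta\sigma}{d^3p_h}=\frac{\alpha\alpha_s^2}{2\pi s_{\gamma p}^2}\sum_{b,c}\int\frac{dx_p}{x_p^2}\frac{dx_h}{x_h^2}\,F_b^p(x_p)\,D_c^h(x_h)\left[\frac{V_{\gamma b\to c}}v\,\delta(1-w)+\frac{wv}{\bar v}\,R_{\gamma b\to c}\right].\tag{3.13}
$$

The integration is restricted to $0<v<1$ and $w\le1$, with

$$
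\bar v=\frac{p_T\,e^{-y}}{x_hx_p\sqrt{s_{\gamma p}}},\qquad vw=\frac{p_T\,e^{y}}{x_hx_\gamma\sqrt{s_{\gamma p}}}
$$

and $x_\gamma=1$. The rapidity $y$ is measured in the $\gamma p$ centre-of-mass frame and is positive along the photon. Equation (3.13) contains no parton density of the photon and no photon factorization scale or scheme.

The resolved term follows from (3.13) by replacing $\alpha$ with $\alpha_s\int dx_\gamma\,\Delta F_g^\gamma(x_\gamma)/x_\gamma^2$ and $\gamma b$ with $gb$. It is of order $\alpha\alpha_s^3$ and gives the leading dependence of the cross section on $\Delta F_g^\gamma$. The same parton cross sections apply to the linearly polarized gluons of a spin-one hadron, such as the deuteron.

Real emission cannot be neglected in (3.13). Take $N=3$ and $v=1/2$. In $\gamma g\to q$ the virtual term alone gives an asymmetry $3\alpha_s/2\pi$ relative to the Born cross section, about 10% for $\alpha_s=0.2$. Near $w=1$, however, the full bracket in (2.4) is $e_q^2[6\,\delta(1-w)-20]$, so real emission has the opposite sign. In $\gamma q\to q$ and $\gamma q\to g$ the virtual term vanishes at this value of $v$, and the whole effect comes from real emission.

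The results also cover narrow jets. Recombining two partons changes the integrand only inside a cone, whose contribution vanishes with its radius by the argument of Sect. 2. The $\cos2\varphi$ term for inclusive jets therefore has a finite small-radius limit at this order. It is given by (3.13) with $D_c^h=\delta(1-x_h)$ for all $c$.

## 4 Summary and Conclusions

The NLO cross section for single hadrons in low-$Q^2$ $ep$ scattering was known as an average over the electron azimuth. We have supplied the remaining leading-power term, proportional to $\cos2\varphi$, for direct and resolved photons. The parton cross sections (3.2), (3.9) and (3.10) contain only rational functions and three logarithms. They pass a supersymmetry test, and their high-energy limit agrees with an independent two-loop calculation.

At NLO the new term depends only on the proton densities and the fragmentation functions. It is thus free of the uncertainty in the photon structure that affects the averaged cross section. The linearly polarized gluon density enters one order later, with the coefficients derived here.

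Three limitations remain. Equation (3.13) is the first nonvanishing order for this harmonic, so its scale dependence is uncompensated. A determination of $\Delta F_g^\gamma$ from inclusive data will need the $\mathcal O(\alpha\alpha_s^3)$ direct correction. Massive quarks produce an asymmetry already at the Born level [18], which must be added unless $p_T\gg m_q$. We have not evaluated the convolutions numerically, and leave predictions for HERA and the Electron-Ion Collider to later work.
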